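# Finiteness and computation of $L^2$ Dolbeault cohomology for incomplete and singular metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li recently answered two questions of Ohsawa. They proved that $H^{n,q}_{(2)}(M,L)$ is finite dimensional for $q\ge1$ if the curvature of $L$ equals the metric outside a compact set and $M$ is complete Kähler or weakly 1-complete. We replace the curvature equality by a partial positivity condition, allow arbitrary quasi-plurisubharmonic singularities and a vector bundle twist, and weaken the hypotheses on $M$ to a local one. We obtain the sharp lower bound for the essential spectrum, and a dimension bound that depends only on the data near the compact set. In the weakly 1-complete case we also determine the groups: in Ohsawa's setting, the natural map to sheaf cohomology is bijective for $q\ge2$ and surjective for $q=1$. This range is optimal.

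## 1. Introduction

Let $(M,\omega)$ be a Hermitian manifold of dimension $n$, not necessarily complete. We write $H^{p,q}_{(2)}$ for the unreduced cohomology of the maximal $L^2$ realization of $\bar\partial$.

### 1.1. Known results

Ohsawa [Oh22, Questions 1 and 2] considered a Hermitian line bundle $(L,h)$ whose curvature satisfies
$$\Theta_h=\omega\quad\text{outside a compact set}.\tag{1.1}$$
He asked whether $H^{n,q}_{(2)}(M,L)$ is finite dimensional for $q\ge1$ when $M$ carries a complete Kähler metric, or when $M$ is weakly 1-complete.

If the compact set is empty, the groups vanish by Demailly [De82] and Ohsawa [Oh84]. If $\omega$ is complete, finiteness follows from [Oh26, Theorem 2.4]. Chen and Li [CL26] answered both questions affirmatively, and to my knowledge theirs is the best result for general incomplete $\omega$. They allow quasi-plurisubharmonic (quasi-psh) weights. However, (1.1) forces $h$ to be smooth outside a compact set, and their proof uses this.

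For smooth $h$ on a weakly 1-complete manifold, the ordinary groups $H^q(M,K_M\otimes L)$, $q\ge1$, are finite dimensional by Ohsawa [Oh79]. They have $L^2$ representations for specially chosen metrics or on sublevel sets; see [Oh79], [Ta82] and [MM07, §3.5]. Watanabe [Wa26] showed that, for singular metrics, finiteness of ordinary cohomology can fail in bidegrees $(p,q)$ with $p<n<p+q$.

### 1.2. Hypotheses

Throughout, $(L,h)$ is a holomorphic line bundle whose local weights $\varphi$ are quasi-psh and locally integrable. Its curvature current is $\Theta_h=i\partial\bar\partial\varphi$ and its multiplier ideal sheaf is $\mathcal I(h)$. Further, $F$ is a holomorphic vector bundle with a smooth Hermitian metric, and $E=L\otimes F$.

We regard the curvature $\Theta_F$ as a Hermitian form on $T_M\otimes F$, and identify a real $(1,1)$-form $\gamma$ with $\gamma\otimes\mathrm{Id}_F$. Inequalities between such forms are in the sense of Nakano. A form $R$ of this kind acts on $E$-valued $(n,q)$-forms by $R_q=[R,\Lambda_\omega]$.

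Fix a compact set $K\subset M$, an integer $1\le q\le n$ and a number $c>0$.

**Condition $P(q,c)$.** On $M\setminus K$ the metric $\omega$ is Kähler, and there is a continuous real $(1,1)$-form $\gamma\le\Theta_h$ on $M\setminus K$ such that $R=\gamma+\Theta_F$ satisfies
$$R_q\ge c,\qquad R\ge -C\omega\quad\text{for some constant }C.$$

For trivial $F$, the inequality $R_q\ge c$ says that the $q$ smallest eigenvalues of $\gamma$ have sum at least $c$. Some eigenvalues may be negative. Condition (1.1) implies $P(q,q)$ for every $q$.

**Definition.** A complex manifold $W$ is *elementary* if there is a holomorphic map $\pi$ from $W$ to a complete Hermitian manifold $(X,\sigma)$ such that:

* $\pi^*\sigma$ is closed outside a compact subset of $W$;
* every point of $X$ has an open neighbourhood whose preimage is empty or carries a complete Kähler metric.

A manifold is *admissible* if it is the union of an increasing sequence of elementary open subsets.

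The following manifolds are admissible.

**(a)** Manifolds with a complete Hermitian metric that is Kähler outside a compact set. Take $\pi=\mathrm{id}$.

**(b)** Locally complete Kähler open sets $\Omega\Subset X$, where $X$ has a Hermitian metric that is Kähler near $\partial\Omega$. *Locally complete Kähler* means that each boundary point has a neighbourhood $U$ such that $U\cap\Omega$ carries a complete Kähler metric. This includes all locally pseudoconvex $\Omega$, with no boundary regularity. Take for $\pi$ the inclusion, and make the metric of $X$ complete by a conformal factor equal to $1$ near $\overline\Omega$.

**(c)** Manifolds with a Hermitian metric that is Kähler outside a compact set, and with an upper semicontinuous exhaustion $\rho:M\to[-\infty,\infty)$ that is psh outside a compact set. For large $t$, the set $\{\rho<t\}\Subset M$ is locally pseudoconvex, hence elementary by (b).

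**(d)** Manifolds with a locally Stein holomorphic map to a complete Kähler manifold.

### 1.3. Results

Let $D^q(M)=\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ in the space of $E$-valued $L^2$ forms of bidegree $(n,q)$, where $\bar\partial^*$ is the Hilbert adjoint. Put $Q(v)=\|\bar\partial v\|^2+\|\bar\partial^*v\|^2$. Let $\Box_q$ be the self-adjoint Laplacian associated with $Q$.

**Theorem A.** *Let $M$ be admissible and assume $P(q,c)$.*

1. *$Q(v)\ge c\|v\|^2$ for every $v\in D^q(M)$ that vanishes near $K$.*
2. *The essential spectrum of $\Box_q$ is contained in $[c,\infty)$.*
3. *For $q\le r\le n$, the image of $\bar\partial$ in degree $(n,r)$ is closed, and $H^{n,r}_{(2)}(M,E)\cong\ker\Box_r$ is finite dimensional. It vanishes if $K=\emptyset$.*
4. *Let $V$ be any open neighbourhood of $K$. These dimensions are bounded by a number depending only on $c$, $K$, and the restrictions to $V$ of $\omega$ and of the Hermitian bundles $L$ and $F$.*

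By (a) and (c), part 3 contains both finiteness theorems of [CL26], including their singular versions. It also applies when the singular set of $h$ is non-compact or dense, when $\Theta_h$ is not comparable with $\omega$, and when $M$ satisfies neither of Ohsawa's hypotheses. Parts 1, 2 and 4 strengthen the conclusions of [CL26] even for smooth $h$ satisfying (1.1).

**Theorem B.** *Assume $P(q,c)$. Suppose that $M$ has an upper semicontinuous exhaustion that is psh outside a compact set, for instance that $M$ is weakly 1-complete. Then the natural map*
$$H^{n,r}_{(2)}(M,E)\longrightarrow H^r\big(M,K_M\otimes E\otimes\mathcal I(h)\big)$$
*is surjective for $r=q$ and bijective for $r>q$. Both sides are finite dimensional for $r\ge q$.*

Thus the groups in Ohsawa's Question 2 are isomorphic to $H^r(M,K_M\otimes L)$ for $r\ge2$, and do not depend on the metrics. No weight is added and no high power of $L$ is taken.

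**Corollary C.** *Let $\Omega\Subset X$ be a locally complete Kähler open subset of a Hermitian manifold. Let $(L,h)$ be defined on $X$, and suppose that $\Theta_h$ dominates a Kähler form near $\partial\Omega$. Then $\dim H^{n,q}_{(2)}(\Omega,L)<\infty$ for $q\ge1$. For every smooth Hermitian holomorphic vector bundle $G$ on $X$, there is $k_0$ such that*
$$\dim H^{p,q}_{(2)}(\Omega,L^k\otimes G)<\infty\qquad(0\le p\le n,\ q\ge1,\ k\ge k_0).$$

**Corollary D.** *Let $M$ be admissible, $h$ smooth and $E=L$, and assume $P(q,c)$. Let $M(\ge r)$ be the set where $\Theta_h$ is nondegenerate with at least $r$ negative eigenvalues. Then, for $q\le r\le n$,*
$$\sum_{j=r}^n(-1)^{j-r}\dim H^{n,j}_{(2)}(M,L^k)\le\frac{k^n}{n!}\int_{M(\ge r)}(-1)^r\Big(\frac{\Theta_h}{2\pi}\Big)^n+o(k^n).$$

Such Morse inequalities were known for complete metrics and for smoothly bounded pseudoconvex domains [MM07], [LSW24]. Section 7 shows that the constant in Theorem A(2) and the range in Theorem B are optimal.

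### 1.4. Method

Chen and Li solve $\bar\partial$-equations, up to finite-dimensional errors, for a family of complete metrics. We instead prove an a priori inequality for the given incomplete and singular metrics. The twisted Bochner–Kodaira inequality of Ohsawa and Takegoshi [OT87] is linear in the twisting function. It can therefore be glued by partitions of unity without loss. As a result, $h$ only has to be regularized on coordinate balls, and complete Kähler metrics are only needed locally.

Approximation by complete metrics is due to Demailly [De82] and Ohsawa [Oh84]. Lemma 3.1 is a form of Mosco convergence [Mo69], which Bei [Be19] applied to $(n,0)$-forms and degenerating metrics. Bounding the essential spectrum by an estimate at infinity is Persson's principle; see [HH07] for smooth weights on $\mathbb C^n$. The compactness arguments of Section 6 are in the tradition of [Hö65, §3.4] and [Oh79].

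## 2. Preliminaries

For an open set $W\subset M$, let $L^2_q(W)$ be the space of $E$-valued $L^2$ forms of bidegree $(n,q)$. The maximal operator $\bar\partial$ is closed because the weights are locally bounded above. It is densely defined because smooth forms with compact support off the zero variety of $\mathcal I(h)$ are dense; see [CL26, Fact 2.4].

We define $D^q(W)$ using the adjoint of the maximal operator on $W$. Put
$$Jv=(v,\bar\partial v,\bar\partial^*v).$$
Then $D^q(W)$ is a Hilbert space with norm $\|Jv\|$.

We use three standard facts [De12, Chapters VII and VIII].

**(F1)** In orthonormal frames,
$$\langle R_qv,v\rangle=\sum_{|I|=q-1}\sum_{j,k,\lambda,\mu}R_{jk\lambda\mu}\,v_{jI,\lambda}\,\overline{v_{kI,\mu}}.$$
Thus $R\mapsto R_q$ preserves order, and $R=\omega$ gives $R_q=q$.

**(F2)** If $\alpha'\ge\alpha$ are Hermitian metrics, then $|v|^2_{\alpha'}dV_{\alpha'}\le|v|^2_\alpha dV_\alpha$ for $(n,q)$-forms $v$.

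**(F3)** A complete Hermitian manifold has smooth compactly supported functions $0\le\theta_k\le1$ with $\theta_k\to1$ pointwise and $\sup|d\theta_k|\to0$.

Let $\iota_l$ be contraction with the $l$-th antiholomorphic frame vector. For $v$ of bidegree $(n,q+1)$, (F1) gives
$$q\langle R_{q+1}v,v\rangle=\sum_l\langle R_q\iota_lv,\iota_lv\rangle,\qquad\sum_l|\iota_lv|^2=(q+1)|v|^2.$$
Hence
$$P(q,c)\ \Longrightarrow\ P(r,rc/q)\qquad(q\le r\le n).\tag{2.1}$$

**Lemma 2.1.** *Let $W'\subset W$ be open. Let $\theta$ be a smooth real function on $W$ with $\theta$ and $|d\theta|$ bounded, whose support in $W$ is contained in $W'$. If $v\in D^q(W)$, then $\theta v\in D^q(W')$ and*
$$J(\theta v)=\theta Jv+\big(0,\ \bar\partial\theta\wedge v,\ -(\bar\partial\theta\wedge)^*v\big).\tag{2.2}$$

*Proof.* The assertion about $\bar\partial$ is the Leibniz rule. If $u\in\operatorname{Dom}\bar\partial$ on $W'$, then $\theta u$, extended by zero, lies in $\operatorname{Dom}\bar\partial$ on $W$. Therefore
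$$(\bar\partial u,\theta v)=(\bar\partial(\theta u)-\bar\partial\theta\wedge u,\,v)=(u,\ \theta\bar\partial^*v-(\bar\partial\theta\wedge)^*v).\qquad\square$$

The last term of (2.2) has pointwise norm $|\bar\partial\theta|\,|v|$. The formula also shows that $J(\theta v)=Jv$ on every open set where $\theta=1$, and that $Jv=0$ on every open set where $v=0$.

## 3. Approximation and local compactness

### 3.1. Approximation

Let $\alpha$ be a Hermitian metric on $W$. Suppose we are given:

* open sets $W_\nu$ increasing to $W$;
* Hermitian metrics $\alpha_\nu\ge\alpha$ on $W$ converging locally uniformly to $\alpha$;
* metrics $h_\nu$ on $L|_W$ with quasi-psh weights $\varphi_\nu$ decreasing to $\varphi$.

Let $\mathcal H$ be the $L^2$ space of $E$-valued $(n,\bullet)$-forms for $(W,\alpha,h)$, and $\mathcal H_\nu$ the one for $(W_\nu,\alpha_\nu,h_\nu)$. A subscript $\nu$ refers to the latter data.

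Let $A_\nu$ be the positive $\alpha$-self-adjoint bundle endomorphism defined by $|A_\nu v|^2_\alpha dV_\alpha=|v|^2_{\alpha_\nu}dV_{\alpha_\nu}$. It preserves degrees, satisfies $A_\nu\le1$ by (F2), and tends to $1$ locally uniformly. Multiplication by
$$\Phi_\nu=\mathbf 1_{W_\nu}\,e^{(\varphi-\varphi_\nu)/2}A_\nu$$
is an isometric embedding $\mathcal H_\nu\to\mathcal H$. Almost everywhere, $0\le\Phi_\nu\le1$ and $\Phi_\nu\to1$. We apply $\Phi_\nu$ to tuples componentwise.

**Lemma 3.1.** *For every $v\in D^q(W,\alpha,h)$ there are $v_\nu\in D^q(W_\nu,\alpha_\nu,h_\nu)$ such that $\Phi_\nu J_\nu v_\nu\to Jv$ in norm.*

*Proof.* Let $\Gamma\subset\mathcal H\oplus\mathcal H$ be the graph of $\bar\partial$. Let $\Gamma_\nu$ be the image under $\Phi_\nu$ of the graph of $\bar\partial$ in $\mathcal H_\nu\oplus\mathcal H_\nu$. Denote the orthogonal projections onto these closed subspaces by $\Pi$ and $\Pi_\nu$.

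*Step 1: $\Pi_\nu\to\Pi$ strongly.* If $x=(u,\bar\partial u)\in\Gamma$, then $\Phi_\nu x\in\Gamma_\nu$, and $\Phi_\nu x\to x$ by dominated convergence. Hence $\Pi_\nu x\to x$.

Next suppose that $\Phi_\nu(u_\nu,\bar\partial u_\nu)\in\Gamma_\nu$ converges weakly to $(u,u')$ along a subsequence. In local frames,
$$u_\nu=e^{\varphi_\nu/2}A_\nu^{-1}\big(e^{-\varphi/2}\Phi_\nu u_\nu\big).$$
The term in parentheses converges weakly to $e^{-\varphi/2}u$ in unweighted $L^2_{\rm loc}$. The multipliers $e^{\varphi_\nu/2}A_\nu^{-1}$ are locally uniformly bounded and converge almost everywhere to $e^{\varphi/2}$. So $u_\nu\to u$ as distributions. In the same way $\bar\partial u_\nu\to u'$. Thus $(u,u')\in\Gamma$.

Now let $x\perp\Gamma$. Every weak limit point of the bounded sequence $\Pi_\nu x$ lies in $\Gamma$, so $\|\Pi_\nu x\|^2=(\Pi_\nu x,x)\to0$. This proves Step 1.

*Step 2: recovering $D^q$ from $\Pi$.* For $f\in\mathcal H$ of bidegree $(n,q)$, write
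$$\Pi(f,0)=(a,\bar\partial a),\qquad\Pi(0,f)=(b,\bar\partial b).$$
For all $w\in\operatorname{Dom}\bar\partial$ we have
$$(a,w)+(\bar\partial a,\bar\partial w)=(f,w),\qquad(b,w)=(f-\bar\partial b,\bar\partial w).$$
The first identity gives $f-a\perp\operatorname{Im}\bar\partial$, so $\bar\partial^*(f-a)=0$. The second gives $\bar\partial^*(f-\bar\partial b)=b$. Hence
$$v_f:=a-\bar\partial b=(f-\bar\partial b)-(f-a)$$
lies in $D^q$, and
$$Jv_f=(a-\bar\partial b,\ \bar\partial a,\ b).\tag{3.1}$$
For $w\in D^q$ we get $(Jv_f,Jw)=(f,w)$. So no nonzero $w\in D^q$ is orthogonal in $D^q$ to all the $v_f$, and the $v_f$ are dense in $D^q$.

*Step 3.* Apply Step 2 in $\mathcal H_\nu$ to $\Phi_\nu^*f$, and call the resulting form $v_{f,\nu}$. Since $\Phi_\nu$ is an isometry, $\Phi_\nu J_\nu v_{f,\nu}$ is given by (3.1) in terms of the components of $\Pi_\nu(f,0)$ and $\Pi_\nu(0,f)$. By Step 1 it converges to $Jv_f$.

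The distance from $Jv$ to $\Phi_\nu J_\nu D^q_\nu$ therefore tends to zero for a dense set of $v\in D^q$. This distance is 1-Lipschitz in $v$, so it tends to zero for all $v$. $\square$

### 3.2. A Rellich lemma for singular weights

The usual elliptic estimates do not apply to singular $h$. We use Hörmander's estimate on small balls instead.

**Lemma 3.2.** *Let $W\subset M$ be open and $0\le q\le n$. If $v_j\to0$ weakly in $D^q(W)$, then $\int_A|v_j|^2_{\omega,h}\,dV\to0$ for every compact $A\subset W$.*

*Proof.* We first prove the following statement for a ball $B\subset\mathbb C^n$.

$(*)$ *Holomorphic functions that tend weakly to $0$ in $L^2(B,e^{-\varphi})$ tend to $0$ in $L^2_{\rm loc}(B,e^{-\varphi})$.*

The space $H^0(B,\mathcal I(h))$ is closed in $\mathcal O(B)$, by the closure theorem for ideals [Hö90, Theorem 6.3.5]. It is also a Fréchet space for the finer topology of $L^2_{\rm loc}(B,e^{-\varphi})$. By the open mapping theorem the two topologies agree. A weakly null sequence is locally bounded and tends to zero pointwise, hence locally uniformly. This proves $(*)$.

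We now use induction on $q$, for all $W$ simultaneously. We may assume that $A$ lies in a coordinate chart on which $L$ and $F$ are trivial, and on which the norms are equivalent to Euclidean norms with a psh weight.

Let $B$ be a ball of small radius $s$ in this chart. By [Hö65, Theorem 2.2.3], every closed $L^2$ form $f$ on $B$ of positive antiholomorphic degree is exact. Its solution $T_Bf$ of minimal norm satisfies $\|T_Bf\|_B\le C_0s\|f\|_B$, with $C_0$ independent of $B$. On $B$, write
$$v_j=a_j+g_j,\qquad a_j=T_B\bar\partial v_j,$$
with $a_j=0$ if $q=n$. Then $g_j$ is closed and tends weakly to zero. We claim that
$$(\zeta v_j,g_j)\to0\quad\text{for every real }\zeta\in C_c^\infty(B).\tag{3.2}$$

For $q=0$ this follows from $(*)$. For $q\ge1$ put $b_j=T_Bg_j$. Minimality gives $\bar\partial^*b_j=0$, so $b_j\to0$ weakly in $D^{q-1}(B)$. By induction, $b_j\to0$ in norm on $\operatorname{supp}\zeta$. By Lemma 2.1, the forms $\bar\partial^*(\zeta v_j)$ are bounded in norm and supported in $\operatorname{supp}\zeta$. Hence $(\zeta v_j,g_j)=(\bar\partial^*(\zeta v_j),b_j)\to0$, which proves (3.2).

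Choose finitely many balls $B_l$ of radius $s$ whose concentric half-balls cover $A$, and whose multiplicity is at most a constant $m_n$ depending only on $n$. Choose $\zeta_l\in C_c^\infty(B_l,[0,1])$ equal to $1$ on the half-ball. For fixed $s$, (3.2) gives
$$\|v_j\|_A^2\le\sum_l(\zeta_lv_j,v_j)\le C_0s\sum_l\|v_j\|_{B_l}\|\bar\partial v_j\|_{B_l}+o(1)\le C_0m_ns\,\|v_j\|\,\|\bar\partial v_j\|+o(1).$$
Let $j\to\infty$ and then $s\to0$. $\square$

## 4. The twisted inequality

Assume $P(q,c)$. In this section, $S$ is a fixed continuous Hermitian form on $T_M\otimes F$ over $M\setminus K$ such that
$$S\le R,\qquad-C'\omega\le S\le C'\omega$$
for some constant $C'$.

Let $W\subset M$ be open, and let $\alpha\ge\omega$ be a Hermitian metric on $W$. Call a smooth real function $\eta$ on $W$ *tame* if $\eta$, $|d\eta|_\alpha$ and $|\partial\bar\partial\eta|_\alpha$ are bounded. Products of tame functions are tame. Tameness persists, with the same bounds, when $\alpha$ is increased.

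Call $\eta$ a *test weight* if it is tame and nonnegative, its support misses $K$, and $\alpha$ is Kähler near its support. For a test weight $\eta$ and $v\in D^q(W,\alpha,h)$, define
$$\mathcal B(v,\eta)=\int_W\Big[\eta\big(|\bar\partial v|^2+|\bar\partial^*v|^2\big)-\big\langle(\eta S-i\partial\bar\partial\eta)_qv,v\big\rangle-2\operatorname{Re}\langle\bar\partial\eta\wedge\bar\partial^*v,v\rangle\Big]dV_\alpha .$$
All metric operations here, including $(\cdot)_q$, use $\alpha$.

The integrand is linear in $\eta$. It has the form $\langle TJv,Jv\rangle$, where $T$ is a bounded field of endomorphisms supported in $\operatorname{supp}\eta$. In particular, $\mathcal B(\cdot,\eta)$ is continuous on $D^q$.

Suppose that $W_\nu=W$ in Lemma 3.1, and that $\eta$ is a test weight for $\alpha$ and for every $\alpha_\nu$. Then
$$\mathcal B_\nu(v_\nu,\eta)\to\mathcal B(v,\eta).\tag{4.1}$$
Indeed, the left side equals $(T'_\nu x_\nu,x_\nu)$, where $x_\nu=\Phi_\nu J_\nu v_\nu\to Jv$ and $T'_\nu=A_\nu T_\nu A_\nu^{-1}$. The $\alpha$-norm of $T'_\nu$ is the $\alpha_\nu$-norm of $T_\nu$. This is uniformly bounded, by (F1) and $\alpha_\nu\ge\alpha\ge\omega$. Since $T'_\nu\to T$ pointwise, (4.1) follows by dominated convergence.

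We use the following twisted Bochner–Kodaira identity ([OT87]; see [De00, §2]). Let $E$ have a smooth metric over a Kähler manifold, and let $D'$ be the $(1,0)$-part of its Chern connection. For a smooth real function $\eta$ and a smooth compactly supported $E$-valued $(n,q)$-form $w$,
$$\int\eta\big(|\bar\partial w|^2+|\bar\partial^*w|^2\big)=\int\eta|D'^*w|^2+\big((\eta\Theta_E-i\partial\bar\partial\eta)_qw,w\big)+2\operatorname{Re}(\bar\partial\eta\wedge\bar\partial^*w,w).\tag{4.2}$$

**Proposition 4.1.** *Let $\eta$ be a test weight on $(W,\alpha)$. Then $\mathcal B(v,\eta)\ge0$ for all $v\in D^q(W,\alpha,h)$ in each of the following cases:*

1. *$\eta$ has compact support;*
2. *$W$ carries a complete Kähler metric;*
3. *$W$ is elementary.*

*Proof.* **Case 1.** By a partition of unity, we may assume that $\eta$ is compactly supported in a coordinate ball $B\Subset W\setminus K$. We may also assume that, near $\overline B$, the metric $\alpha$ is Kähler, $L$ is trivial, and $\varphi=\psi+g$ with $\psi$ psh and $g$ smooth. Choose $\theta\in C_c^\infty(B)$ equal to $1$ near $\operatorname{supp}\eta$. By Lemma 2.1 we may replace $v$ by $\theta v$ and $W$ by $B$.

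Let $\psi_\nu\downarrow\psi$ be the regularizations by radial convolution, and put $\varphi_\nu=\psi_\nu+g$. The current $i\partial\bar\partial\psi$ dominates the continuous form $\gamma-i\partial\bar\partial g$. By uniform continuity,
$$i\partial\bar\partial\varphi_\nu+\Theta_F\ge S-\varepsilon_\nu\alpha\quad\text{on }B,\qquad\varepsilon_\nu\to0.$$
So (4.2) gives
$$\mathcal B_\nu(w,\eta)\ge-q\,\varepsilon_\nu\sup\eta\cdot\|w\|_\nu^2\tag{4.3}$$
for smooth compactly supported $w$.

The same inequality holds for all $w\in D^q(B,\alpha,h_\nu)$. Indeed, $\mathcal B_\nu(w,\eta)=\mathcal B_\nu(\theta w,\eta)$, where we may take $0\le\theta\le1$. Since $h_\nu$ is smooth, Friedrichs' lemma approximates $\theta w$ in the graph norm by smooth compactly supported forms.

Apply (4.3) to the forms $v_\nu$ of Lemma 3.1, with $\alpha_\nu=\alpha$, and use (4.1).

**Case 2.** Let $\beta$ be a complete Kähler metric on $W$. The metrics $\alpha_\nu=\alpha+\beta/\nu$ are complete, and $\eta$ is a test weight for each of them. By Lemma 3.1 and (4.1), we may therefore assume that $\alpha$ is complete.

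Take $\theta_k$ as in (F3). By (2.2), $\theta_kv\to v$ in $D^q$. Choose $\chi_k\in C_c^\infty(W,[0,1])$ equal to $1$ near $\operatorname{supp}\theta_k$. Case 1 gives
$$\mathcal B(\theta_kv,\eta)=\mathcal B(\theta_kv,\chi_k\eta)\ge0 .$$
Let $k\to\infty$.

**Case 3.** Let $\pi:W\to(X,\sigma)$ be as in the definition, with $\pi^*\sigma$ closed outside the compact set $K'\subset W$. Choose $\chi\in C_c^\infty(W,[0,1])$ equal to $1$ near $K'$. Case 1 applies to $\chi\eta$. By linearity we may replace $\eta$ by $(1-\chi)\eta$, and so assume that $\operatorname{supp}\eta$ misses $K'$.

Then $\eta$ is a test weight for each metric $\alpha+\pi^*\sigma/\nu$. By Lemma 3.1 and (4.1), we may assume that $\alpha\ge\varepsilon\pi^*\sigma$ for some $\varepsilon>0$. Since $\pi$ is holomorphic, $\zeta\circ\pi$ is then tame for every real $\zeta\in C_c^\infty(X)$.

Take cutoffs $\theta_k$ on $(X,\sigma)$ as in (F3). By (2.2), $(\theta_k\circ\pi)v\to v$ in $D^q$. So we may assume that $v$ vanishes outside $\pi^{-1}(Z)$ for a compact set $Z\subset X$.

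Cover $Z$ by finitely many open sets $U_l$ such that $W_l=\pi^{-1}(U_l)$ is empty or carries a complete Kähler metric. Choose $\zeta_l,\tau_l\in C_c^\infty(U_l,[0,1])$ with $\sum\zeta_l=1$ near $Z$ and $\tau_l=1$ near $\operatorname{supp}\zeta_l$. Linearity and Lemma 2.1 give
$$\mathcal B_W(v,\eta)=\sum_l\mathcal B_W\big(v,(\zeta_l\circ\pi)\eta\big)=\sum_l\mathcal B_{W_l}\big((\tau_l\circ\pi)v,\ (\zeta_l\circ\pi)\eta\big).$$
Each term is nonnegative by Case 2. $\square$

## 5. Proof of Theorem A

**Part 1.** Let $v$ vanish on an open set $V_0\supset K$. Choose $\chi\in C_c^\infty(V_0,[0,1])$ equal to $1$ near $K$, and put $\eta=1-\chi$. This is a test weight on $(M,\omega)$.

Suppose first that $M$ is elementary. For $m\ge1$ let $S^m=\min(R,m)$, defined by functional calculus on the Hermitian endomorphism of $T_M\otimes F$ associated with $R$. These forms are continuous, satisfy $S^m\le R$, and increase to $R$. Each is bounded because $R\ge-C\omega$.

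We have $Jv=0$ on $V_0$, and $\eta=1$ near $M\setminus V_0$. So Proposition 4.1(3), with $S=S^m$, reads
$$Q(v)\ge\int_{M\setminus K}\langle S^m_qv,v\rangle\,dV.$$
By (F1) and monotone convergence,
$$Q(v)\ge\int_{M\setminus K}\langle R_qv,v\rangle\,dV\ge c\|v\|^2.$$

In general, $M$ is an increasing union of elementary open sets $M_\nu$, which we may assume to contain $\operatorname{supp}\chi$. Lemma 3.1, with fixed metrics, gives $v_\nu\in D^q(M_\nu)$ such that $Jv_\nu\to Jv$ after extension by zero. By (2.2), $J(\eta v_\nu)\to J(\eta v)=Jv$. The elementary case gives $Q(\eta v_\nu)\ge c\|\eta v_\nu\|^2$, and we pass to the limit.

**A uniform estimate.** Fix an open set $V\supset K$. Choose $\chi,\theta\in C_c^\infty(V,[0,1])$ with $\chi=1$ near $K$ and $\theta=1$ on $A:=\operatorname{supp}\chi$. For every $v\in D^q(M)$, Part 1 and (2.2) give
$$\sqrt c\,\|(1-\chi)v\|\le Q(v)^{1/2}+\sup|\bar\partial\chi|\cdot\|v\|_A.\tag{5.1}$$
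Together with Lemma 2.1, this yields
$$\|v\|\le C_1\big(Q(v)^{1/2}+\|\theta v\|\big),\qquad\|\theta v\|_{D^q(V)}\le C_2\|Jv\|.\tag{5.2}$$
The constants $C_1,C_2>0$ depend only on $c,\chi,\theta$ and $\omega|_V$.

**Part 2.** Let $\mu$ lie in the essential spectrum. By Weyl's criterion there is an orthonormal sequence $v_j\in\operatorname{Dom}\Box_q$ with $(\Box_q-\mu)v_j\to0$. Then $Q(v_j)\to\mu$, so $v_j\to0$ weakly in $D^q(M)$. Lemma 3.2 gives $\|v_j\|_A\to0$, hence $\|(1-\chi)v_j\|\to1$. Now (5.1) gives $c\le\mu$.

**Part 3.** By (2.1) it suffices, here and in Part 4, to take $r=q$. By Part 2, $\ker\Box_q=\{v:Q(v)=0\}$ is finite dimensional, and $\Box_q$ is invertible on its orthogonal complement.

Let $f$ be closed and orthogonal to $\ker\Box_q$. Write $f=\bar\partial\bar\partial^*w+\bar\partial^*\bar\partial w$. The last term is both closed and orthogonal to all closed forms, so it vanishes. Therefore
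$$\ker\bar\partial=\ker\Box_q\oplus\operatorname{Im}\bar\partial,$$
and the sum is orthogonal. In particular the image is closed. If $K=\emptyset$, Part 1 gives $\ker\Box_q=0$.

**Part 4.** Let $Y\subset D^q(V)$ be the closed subspace of forms supported in $\operatorname{supp}\theta$. By Lemma 3.2, the inclusion $Y\to L^2_q(V)$ is compact. Hence there is a subspace $Y_0\subset Y$ of finite codimension $N$ on which
$$\|w\|\le(2C_1C_2)^{-1}\|w\|_{D^q(V)}.$$
The number $N$ depends only on the data listed in the theorem.

If $v\in\ker\Box_q$ and $\theta v\in Y_0$, then (5.2) gives $\|v\|\le\frac12\|v\|$, so $v=0$. Thus $\ker\Box_q$ injects into $Y/Y_0$, and its dimension is at most $N$. $\square$

## 6. Proof of Theorem B

By (2.1), it suffices to prove surjectivity in degree $q$ and injectivity in degree $q+1$.

The groups $H^r(M,K_M\otimes E\otimes\mathcal I(h))$ are computed by the complex of $E$-valued $(n,\bullet)$-forms $u$ such that $u$ and $\bar\partial u$ are locally square integrable with respect to $h$ [De94, §5]. The map in the theorem is induced by the inclusion of the $L^2$ complex in this complex of Fréchet spaces.

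Let $\rho$ be the exhaustion. Fix an open set $V\Subset M$ containing $K$ and a compact set outside which $\rho$ is psh. Fix $a>\sup_V\rho$. Choose $a<t_1<t_2<\cdots\to\infty$ such that the sets $M_j=\{\rho<t_j\}$ satisfy $M_j\Subset M_{j+1}$.

By examples (b) and (c), Theorem A applies to $M$ and to each $M_j$. The estimates (5.2) hold on $M_j$ with constants independent of $j$. We extend forms on $M_j$ by zero when taking weak limits in $L^2_q(M)$.

**Step 1: a closed $L^2_{\rm loc}$ form of degree $q$ that is $L^2$-exact on every $M_j$ is exact in the $L^2_{\rm loc}$ complex.**

Let $N$ be the bound of Theorem A(4) for $V$. Let $f_0,\dots,f_N$ be closed $L^2_{\rm loc}$ forms of bidegree $(n,q)$. They are square integrable on each sublevel set of $\rho$. So there is a convex nondecreasing function $\kappa$, vanishing on $[-\infty,a]$, such that all the $f_i$ are square integrable for $h'=he^{-\kappa(\rho)}$.

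The function $\kappa(\rho)$ is psh on $M$, locally bounded, and zero on $V$. Hence $h'$ satisfies $P(q,c)$ with the same $\gamma$, and has the same bound $N$. Some nontrivial linear combination of the $f_i$ therefore equals $\bar\partial u$ with $u\in L^2(h')\subset L^2_{\rm loc}(h)$. This proves
$$\dim H^q(M,K_M\otimes E\otimes\mathcal I(h))\le N.$$

A continuous linear map of Fréchet spaces whose image has finite codimension has closed image. So the exact forms of degree $q$ form a closed subspace of $L^2_{\rm loc}$.

Now suppose that $f=\bar\partial u_j$ on $M_j$ for every $j$, with $u_j\in L^2_{q-1}(M_j)$. Choose $\tau_j\in C_c^\infty(M_j)$ equal to $1$ on $M_{j-1}$. Then $\bar\partial(\tau_ju_j)\to f$ in $L^2_{\rm loc}$, so $f$ is exact.

**Step 2: mass does not escape.** *Let $v_j\in D^q(M_j)$, for infinitely many $j$, satisfy $\|v_j\|=1$ and $Q(v_j)\to0$. Then a subsequence converges weakly to a closed form $v\in L^2_q(M)$ with $v\ne0$.*

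Take a weakly convergent subsequence, with limit $v$. Then $\bar\partial v=0$ as a distribution. Suppose that $v=0$. By (5.2), $\theta v_j$ is bounded in $D^q(V)$, so it tends weakly to zero in that space. Lemma 3.2 gives $\|\theta v_j\|\to0$. The first inequality of (5.2) then gives $\|v_j\|\to0$, a contradiction.

**Step 3: injectivity in degree $q+1$.** Let $f\in L^2_{q+1}(M)$ be exact in the $L^2_{\rm loc}$ complex. Let $u_j\in L^2_q(M_j)$ be the solution of $\bar\partial u_j=f|_{M_j}$ of minimal norm. It is orthogonal to all closed $L^2$ forms on $M_j$. In particular $\bar\partial^*u_j=0$.

Suppose that $\|u_j\|\to\infty$ along a subsequence. Step 2 applies to $v_j=u_j/\|u_j\|$ and gives a closed weak limit $v\ne0$. But $v|_{M_j}$ is a closed $L^2$ form, so $(v_j,v)=0$ for every $j$. In the limit $\|v\|^2=0$, a contradiction.

So $(u_j)$ is bounded. Any weak limit point $u\in L^2_q(M)$ satisfies $\bar\partial u=f$.

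**Step 4: surjectivity in degree $q$.** Let $f$ be a closed $L^2_{\rm loc}$ form of bidegree $(n,q)$. Let $I_j\subset L^2_q(M_j)$ be the image of $\bar\partial$. It is closed by Theorem A, hence weakly closed. Restriction maps $I_j$ into $I_i$ for $i\le j$.

Let $f_j$ be the orthogonal projection of $f|_{M_j}$ onto $I_j^\perp$. Then $f_j\in D^q(M_j)$, $Q(f_j)=0$, and
$$(f_j-f)|_{M_i}\in I_i\qquad(i\le j).\tag{6.1}$$

Suppose that $\|f_j\|\to\infty$ along a subsequence. Step 2 applies to $v_j=f_j/\|f_j\|$ and gives a weak limit $v\ne0$. Divide (6.1) by $\|f_j\|$ and let $j\to\infty$. This shows that $v|_{M_i}\in I_i$ for every $i$. Since $v_j\perp I_j$, we get $(v_j,v)=0$ for every $j$. Hence $v=0$, a contradiction.

So $(f_j)$ is bounded. A weak limit point $g\in L^2_q(M)$ is closed, and (6.1) gives $(g-f)|_{M_i}\in I_i$ for every $i$. By Step 1, $g$ and $f$ define the same sheaf cohomology class. $\square$

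## 7. Corollaries and sharpness

**Proof of Corollary C.** All Hermitian metrics on $X$ are equivalent on $\overline\Omega$, so they define the same $L^2$ complexes. We may therefore choose $\omega$ to be Kähler near $\partial\Omega$, with $\Theta_h\ge\omega$ there. Then $P(1,1)$ holds on $\Omega$ for trivial $F$ and a suitable compact $K\subset\Omega$. By example (b), Theorem A applies.

For the second assertion, regard $G$-valued $(p,q)$-forms as $(n,q)$-forms with values in $F=G\otimes\Lambda^pT_X^*\otimes K_X^{-1}$. There is a constant $C$ such that $\Theta_F\ge-C\omega$ on $\overline\Omega$ for all $p$. Thus $L^k\otimes F$ satisfies $P(1,1)$ for $k\ge C+1$. $\square$

**Proof of Corollary D.** By (2.1), the bundle $L^k$ satisfies $P(j,kc)$ for all $j\ge q$. We have $\|v\|^2\le\|v\|_A^2+\|(1-\chi)v\|^2$. So (5.1) gives a constant $C$, independent of $k$, such that
$$\Big(1-\frac Ck\Big)\|v\|^2\le\frac Ck\,Q(v)+\int_A|v|^2\,dV$$
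for all $L^k$-valued $v\in D^j(M)$ with $j\ge q$.

We apply the abstract Morse inequalities of Ma and Marinescu [MM07, §3.2], with auxiliary bundle $K_M$; see also [LSW24, Theorem 1.1]. They state that, on any Hermitian manifold, this estimate for all $j\ge q$ and all large $k$ implies the inequality of Corollary D for $r\ge q$, with the integral taken over $U\cap M(\ge r)$. Here $U\Subset M$ is an open neighbourhood of $A$.

Outside $K$, the form $\Theta_h$ has at most $q-1$ negative eigenvalues. Hence $M(\ge r)\subset K\subset U$, and the corollary follows. $\square$

**Example 7.1 (the spectral bound is attained).** On $\mathbb C^n$, take $L$ trivial, $\varphi=|z|^2$ and $\omega=i\partial\bar\partial\varphi$. Then $P(q,q)$ holds. The operator $\Box_q$ acts on coefficients as $\sum_j\partial_{\bar z_j}^*\partial_{\bar z_j}+q$. Forms with holomorphic polynomial coefficients show that $q$ is an eigenvalue of infinite multiplicity.

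**Example 7.2 (a hypothesis on $M$ is needed).** Restrict the same data to the shell $\{1<|z|<2\}$, with $n\ge2$. Condition (1.1) still holds, but $H^{n,n-1}_{(2)}$ is infinite dimensional [Hö04].

**Example 7.3 (the range in Theorem B is optimal).** Let $1\le q\le n$ and $m\ge0$. Put
$$Y=\mathbb P^{q-1}\times\mathbb P^{n-q},\qquad X=\mathbb P^1\times Y,\qquad M=\mathbb C\times Y,\qquad L=\mathcal O(-m,\,0,\,n-q+1).$$
Give the first factor of $L$ a smooth metric with positive curvature near $\infty$. Give the second factor the flat metric and the third the Fubini–Study metric. Let $\omega$ be a Hermitian metric on $X$ that is Kähler near $\{\infty\}\times Y$.

Near $\{\infty\}\times Y$, the form $\Theta_h$ is semipositive with exactly $q-1$ zero eigenvalues. So $P(q,c)$ holds on the weakly 1-complete manifold $M$ for some $c>0$. For $q=1$ we can choose $\omega$ to satisfy (1.1).

Proper analytic subsets are removable for the $L^2$ $\bar\partial$-equation [De12, VIII, Lemma 7.3]. The Künneth formula therefore gives
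$$H^{n,q}_{(2)}(M,L)=H^q\big(X,\mathcal O(-m-2,-q,0)\big)\cong\mathbb C^{m+1}.$$
On the other hand,
$$H^q(M,K_M\otimes L)=\mathcal O(\mathbb C)\otimes H^q\big(Y,\mathcal O(-q,0)\big)=0.$$
Thus, in degree $q$, the map of Theorem B can have a kernel of arbitrarily large dimension.

## References

* **[Be19]** F. Bei, *Degenerating Hermitian metrics, canonical bundle and spectral convergence*, arXiv:1912.06596.
* **[CL26]** J. Chen and Y. Li, *The finiteness of $L^2$ Dolbeault cohomology groups*, arXiv:2611.33696.
* **[De82]** J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.
* **[De94]** J.-P. Demailly, *$L^2$ vanishing theorems for positive line bundles and adjunction theory*, arXiv:alg-geom/9410022.
* **[De00]** J.-P. Demailly, *On the Ohsawa–Takegoshi–Manivel $L^2$ extension theorem*, Progr. Math. 188 (2000), 47–82.
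* **[De12]** J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.
* **[HH07]** F. Haslinger and B. Helffer, *Compactness of the solution operator to $\bar\partial$ in weighted $L^2$-spaces*, J. Funct. Anal. 243 (2007), 679–697.
* **[Hö65]** L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.
* **[Hö90]** L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
* **[Hö04]** L. Hörmander, *The null space of the $\bar\partial$-Neumann operator*, Ann. Inst. Fourier 54 (2004), 1305–1369.
* **[LSW24]** M. Liu, G. Shao and W. Wang, *Strong holomorphic Morse inequalities on non-compact complex manifolds with optimal fundamental estimate*, arXiv:2409.16836.
* **[MM07]** X. Ma and G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progr. Math. 254, Birkhäuser, 2007.
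* **[Mo69]** U. Mosco, *Convergence of convex sets and of solutions of variational inequalities*, Adv. Math. 3 (1969), 510–585.
* **[Oh79]** T. Ohsawa, *Finiteness theorems on weakly 1-complete manifolds*, Publ. RIMS 15 (1979), 853–870.
* **[Oh84]** T. Ohsawa, *Vanishing theorems on complete Kähler manifolds*, Publ. RIMS 20 (1984), 21–38.
* **[Oh22]** T. Ohsawa, *Problems on $L^2$ estimates and $L^2$ extension* (in Japanese), RIMS Kôkyûroku 2211 (2022).
* **[Oh26]** T. Ohsawa, *Levi problem under the negativity of the canonical bundle near the boundary*, Publ. RIMS 62 (2026), 201–213.
* **[OT87]** T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.
* **[Ta82]** K. Takegoshi, *Representation theorems of cohomology on weakly 1-complete manifolds*, Publ. RIMS 18 (1982).
* **[Wa26]** Y. Watanabe, *Failure of Kodaira–Akizuki–Nakano type finiteness for singular positive line bundles*, arXiv:2612.01760.
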